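\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Modified gravity and the nonlinear stability of accelerating attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when an accelerating attractor of the spatially flat Friedmann equations survives inhomogeneous perturbations, in the full nonlinear theory and without symmetry. We treat $f(R)$, scalar--tensor and mixed $f(\phi,R)$ gravity and, more generally, any number of scalars with a nondegenerate kinetic matrix and a positive Einstein frame potential. The attractor can be a de Sitter point, a scaling or runaway solution, a limit cycle, or a chaotic set. It is stable if its linear homogeneous perturbations grow exponentially more slowly than $aH$. If they grow exponentially faster, and the attractor is compact up to symmetries, it is unstable in a gauge--independent sense. Both cases occur, already in $R^n$ gravity with a massless scalar.
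\end{abstract}

\maketitle

The evidence from supernovae for an accelerating universe \cite{SN} has been met in two ways. One can keep Einstein's equations and add dark energy, usually in the form of one or more scalar fields, which may be phantom or nonminimally coupled. Alternatively one can change the gravitational Lagrangian, most simply by replacing the Ricci scalar $R$ with a function $f(R)$ \cite{review}. In either case the future of the model is normally inferred from the attractors of the Friedmann equations. This inference is legitimate only if the attractors persist when the fields are allowed to depend on position.

Faraoni \cite{Faraoni} (see also \cite{FN}) showed that, for de Sitter space in $f(R)$ gravity, linear inhomogeneous perturbations give the same stability condition as homogeneous ones. He found different conditions in scalar--tensor gravity, and left other attractors open. Nonlinear theorems have been obtained for particular backgrounds. They cover de Sitter space \cite{Friedrich}, one scalar at a nondegenerate positive minimum of its potential \cite{Ringstrom08}, and one scalar with an exponential potential, in accelerated \cite{powerlaw} and recently in some decelerated cases \cite{Bernhardt}. These theorems are the closest predecessors of the present work. For more general potentials or several fields, there are results on the linearized equations \cite{Alho} and on wave maps in a fixed spacetime \cite{Costa}, as well as the separate universe approximation \cite{separate}, which assumes that gradients stay small. It is also known that, in a curved field space, a stable background can carry growing isocurvature modes \cite{Cicoli,CRS}, and the reality of the associated instability has been questioned \cite{fake}. We are not aware of a nonlinear criterion valid for a general attractor.

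In this paper we derive such a criterion. It involves one number, the exponent $\lambda$ of eq.~(\ref{lambda}), which compares the growth of linear {\em homogeneous} perturbations with that of $aH$. We prove nonlinear stability against inhomogeneous perturbations for $\lambda<0$ and nonlinear instability for $\lambda>0$; the precise statements are (I) and (II) below.

Consider the action
\begin{equation}\label{Jordan}
S=\int d^4x\sqrt{-g_J}\left[\frac{f(\phi,R)}{2}-\frac{\omega(\phi)}{2}\nabla^c\phi\nabla_c\phi-V_J(\phi)\right]
\end{equation}
with $F\equiv\partial f/\partial R>0$. In terms of $g=Fg_J$ it is a special case of \cite{Maeda}
\begin{equation}\label{Einstein}
S=\int d^4x\sqrt{-g}\left[\frac{R}{2}-\frac{G_{AB}}{2}\nabla^c\phi^A\nabla_c\phi^B-V\right],
\end{equation}
where $\chi=\sqrt{3/2}\,\ln F$ and
\begin{equation}\label{GV}
G=d\chi^2+\frac{\omega}{F}\,d\phi^2\;,\qquad V=\frac{RF-f+2V_J}{2F^2}\;.
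\end{equation}
There are two independent fields if $\phi$ is present and $f_{RR}\neq0$, and one in $f(R)$ or scalar--tensor gravity. We work with (\ref{Einstein}) for any number of fields. We assume that $G$ and $V$ are smooth, that $V>0$, and that $G$ is nondegenerate, of any signature.

It is convenient to measure lengths and times with the metric $\gamma=Vg$. For a spatially flat Friedmann--Lemaitre--Robertson--Walker (FLRW) solution, let a prime denote differentiation with respect to the proper time $s$ of $\gamma$, and set $v=\phi'$, $\theta=H/\sqrt{V}$ and $W=\ln V$. The field equations are
\begin{eqnarray}
&&\frac{Dv}{ds}=-\Theta v-G^{-1}dW\;,\qquad \Theta\equiv3\theta+\frac{W'}{2}\;,\label{KG}\\
&&3\theta^2=1+\tfrac12 G(v,v)\;,\qquad\theta>0\;.\label{Friedmann}
\end{eqnarray}
They define a dynamical system $z'=X(z)$ for $z=(\phi,v)$, with flow $\Phi_s$. Let $A(s;z)$ be the scale factor $a\sqrt{V}$ of $\gamma$, normalized to unity at $s=0$. We fix a Riemannian metric on field space ($G$ itself when it is positive) and use the associated Sasaki metric on phase space.

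Let ${\cal A}$ be a closed, forward invariant set in phase space, not necessarily compact. We use three assumptions.

(a) {\em Regularity.} Within a fixed distance of ${\cal A}$, $v$ is bounded and $\theta$ is bounded away from zero. Moreover, there are normal coordinate balls of a fixed radius in which the Riemannian metric, $G$, $G^{-1}$ and $dW$ are uniformly bounded, together with their derivatives of each order. For compact ${\cal A}$ this only requires $\theta>0$.

(b) {\em Acceleration on average.} There are $c,\eta>0$ such that $A(s;z)\geq c\,e^{\eta s}$ for $z\in{\cal A}$ and $s\geq0$.

(c) {\em Attraction.} ${\cal A}$ is uniformly asymptotically stable for $\Phi_s$.

By (a), $A$ is comparable to the factor by which $aH$ has grown. We define
\begin{equation}\label{lambda}
\lambda=\lim_{s\to\infty}\frac1s\,\ln\,\sup_{z\in{\cal A}}\frac{\|D\Phi_s(z)\|}{A(s;z)}\;.
\end{equation}
The limit exists because the supremum is submultiplicative in $s$.

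We now allow arbitrary smooth initial data on $\mathbb{R}^3$ which satisfy the Einstein constraints and have positive expansion. No fall--off is required, so periodic data are included. On a slice, let $h_{ij}$ and $e^{\ell}$ be the induced metric and the lapse of $\gamma$, and let $v$ be the derivative of $\phi$ along the unit normal of $\gamma$. Write the extrinsic curvature of $g$ as $K^i{}_j=\sqrt{V}(\theta\delta^i_j+\sigma^i{}_j)$, with $\sigma$ trace--free, and put
\begin{equation}
y=(z,\ell)\;,\qquad Z=(y,h,\sigma)\;.
\end{equation}
The Hamiltonian constraint expresses $\theta$ through $Z$ and at most two spatial derivatives of $h$ and $\phi$. It reduces to (\ref{Friedmann}), with $|\sigma|^2/2$ added on the right, when these derivatives vanish.

Lapse and shift can be chosen freely on the initial slice. We take the shift to vanish there and propagate the coordinates by
\begin{equation}\label{gauge}
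\Box_g x^i=0\;,\qquad \Box_g t=-V\ell\,e^{-\ell}\;.
\end{equation}
The source contains no derivatives of the fields. Therefore the standard reduction \cite{reduction} turns the field equations into wave equations for $U=(\gamma_{ab},\phi^A)$,
\begin{equation}\label{wave}
\partial_t^2U=\alpha^{il}(U)\partial_i\partial_lU+\beta^i(U)\partial_i\partial_tU+Q(U,\partial U)\;,
\end{equation}
which propagate (\ref{gauge}) and the constraints. The potential enters only through $dW$, and the system is covariant under affine changes of the $x^i$. Its homogeneous solutions are Bianchi~I spacetimes, with $ds=e^{\ell}dt$ and
\begin{eqnarray}
&&z'=X(z)+O(|\sigma|^2)\;,\qquad \ell'=\Theta-\ell\;,\nonumber\\
&&\sigma'=-\Theta\sigma\;,\qquad h'=(2\theta+W')h+2h\sigma\;.\label{Bianchi}
\end{eqnarray}

Let $P_t$ be the flow of $y$ in the time $t$ when $\sigma=0$. If $\ell_*$ exceeds the supremum of $|\Theta|$ near ${\cal A}$, the set ${\cal A}_*={\cal A}\times[-\ell_*,\ell_*]$ is forward invariant and inherits (c). Define
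\begin{equation}
M_t(y)=\frac{DP_t(y)}{A}\;,\qquad \kappa=\lim_{t\to\infty}\frac1t\ln\sup_{{\cal A}_*}\|M_t\|\;.
\end{equation}
At fixed $s$, the perturbation $\delta\ell$ obeys a damped linear equation sourced by $\delta z$. Passing from fixed $s$ to fixed $t$, or back, adds a bounded vector times a time integral of $e^{\pm\ell}\delta\ell$. Hence, along every orbit in ${\cal A}_*$,
\begin{eqnarray}
\|DP_t\|&\leq&C(1+s)\max_{s_1\leq s}\|D\Phi_{s_1}\|\;,\nonumber\\
\|D\Phi_s\|&\leq&C(1+t)\max_{t_1\leq t}\|DP_{t_1}\|\;.
\end{eqnarray}
The ratio $s/t$ is bounded above and below, and $A(s)/A(s_1)\geq c\,e^{\eta(s-s_1)}$. Thus the first inequality shows that $\lambda<0$ implies $\kappa<0$, and the second that $\lambda>0$ implies $\kappa>0$.

As in \cite{Friedrich,Ringstrom08}, acceleration allows us to work in one horizon patch at a time. Given a point of a slice, choose affine coordinates centred on it with $h_{ij}(0)=\delta_{ij}$, and normal coordinates on field space centred at $\phi(0)$. Let $B$ be the ball $|x|<\rho\equiv8/(c\eta)$. From now on $\partial^j$ denotes the tensor of spatial derivatives of order $j$, with its Euclidean norm. Set
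\begin{equation}
p=\partial^1y(0)\;,\qquad u=|\sigma(0)|+|\partial^1(h,\sigma)(0)|\;.
\end{equation}
For $2\leq j<k$, let $w^{(j)}$ be the sum of the root mean squares over $B$ of $\partial^j(h,\sigma)$ and of $\partial^jy$. Let $w^{(k)}$ be the root mean square of $\partial^k(Z,\theta)$ and $\partial^{k+1}(h,\ell,\phi)$ together. Let $w$ be a combination of all these terms with positive weights; the weights and the integer $k$ are fixed below. The quantity
\begin{equation}\label{m}
m=|p|+u+w
\end{equation}
is a Sobolev norm of the shear and of the inhomogeneity on the Hubble scale. We also write $e=w+m^2$.

One {\em step} consists in evolving for a time $T$, resetting the shift to zero, and normalizing the coordinates again at $x=0$. We denote the new quantities by a hat and write $P=P_T$ and $M=M_T$. We are going to show, using only (a) and (b), that for every large $T$ and every small enough uniform neighbourhood ${\cal U}$ of ${\cal A}_*$ one can choose $k$ and the weights so that
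\begin{eqnarray}
\hat y&=&P(y)+O(e)\;,\label{stepy}\\
\hat p&=&M(y)\,p+O(e)\;,\label{stepp}\\
\hat u&\leq&\tfrac12u+C|p|+Ce\;,\label{stepu}\\
\hat w&\leq&q\,w+Cm^2\;,\label{stepw}
\end{eqnarray}
whenever the central value $y$ lies in ${\cal U}$ and $m$ is small. Here $q=\max(1/2,\sup_{\cal U}\|M\|)$. The constants and the smallness threshold depend on $T$ and $k$ but, by (a), not on $y$.

First consider the linearization ${\cal T}$ of the time $T$ map of (\ref{Bianchi}) about an isotropic solution. It is block triangular, and it acts on $\delta y$ by $DP$. Since $\exp\int\Theta\,ds=A\,(a/a(0))^2\geq A$, the shear perturbation decays at least as fast as $1/A$, which is integrable. The diagonal block acting on $(\delta h/A^2,\delta\sigma)$ is therefore bounded independently of $T$. We take $T$ so large, and ${\cal U}$ so small, that at time $T$ this block has norm at most $A/2$, that $A\geq4$, and that $\int ds/A\leq\rho/4$.

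Let $\bar U(t)$ be the FLRW solution through the central value of $y$, and use normal coordinates on field space which move with it. Under changes of such coordinates, $\partial^jy$ transforms as a vector up to $O(m^2)$. By the Poincar\'e inequality and the Hamiltonian constraint, $U-\bar U$ and its first derivatives are $O(m)$ in $H^k(B)$ at $t=0$. Local existence and Cauchy stability for (\ref{wave}) \cite{reduction} then give, for small $m$, a solution with the same bound in the cone
\begin{equation}\label{cone}
0\leq t\leq T\;,\qquad |x|<\rho-2\int_0^s\frac{ds_1}{A}\;.
\end{equation}
The side of this cone is spacelike, and its sections contain the ball $B'$ of radius $\rho/2$.

Because $\bar U$ is independent of $x$, the derivative $U_j=\partial^jU$ with $1\leq j\leq k$ satisfies
\begin{eqnarray}
\partial_t^2U_j&=&\alpha^{il}\partial_i\partial_lU_j+\beta^i\partial_i\partial_tU_j\nonumber\\
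&&+\,D\bar Q(t)\,(U_j,\partial U_j)+O(m^2)\;,\label{Uj}
\end{eqnarray}
where $D\bar Q$ is the linearization of $Q$ at $\bar U$. Every term in the remainder is at least quadratic in $U-\bar U$ and its derivatives, and is bounded in $L^2$ by the Moser inequalities \cite{Taylor}. The linear operator in (\ref{Uj}) is the same for all $j$. So, if $E_j(t)$ is the $L^2$ norm of $(U_j,\partial U_j)$ on a section of the cone, the energy inequality gives
\begin{equation}\label{energy}
E_j(t)\leq C_T\,E_j(0)+O(m^2)\;,
\end{equation}
with $C_T$ {\em independent of $j$ and $k$}. Normalizing the coordinates at $t=T$ stretches them by $A\,(1+O(m))$. The new ball thus lies inside $B'$, and each derivative is divided by $A\geq4$. After enlarging $C_T$, still independently of $k$, we obtain
\begin{equation}
\hat w^{(k)}\leq C_T\,4^{-k}\,w^{(k)}+O(m^2)\;.
\end{equation}
We fix $k\geq6$ so that $C_T4^{-k}\leq1/4$. (The use of a crude top order estimate with a constant independent of the order is borrowed from work on big bang stability \cite{FRS}.)

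For $1\leq j<k$ we treat instead all terms of (\ref{Uj}) containing a spatial derivative of $U_j$ as sources, which are bounded by $E_{j+1}$. What remains, at each $x$, is the ordinary differential equation for linear homogeneous perturbations of (\ref{wave}). Differentiate the Hamiltonian constraint and the gauge conditions $j$ times. This shows that, up to higher derivatives and $O(m^2)$, the initial values for this equation are those of the linearized Bianchi~I solution with parameters $\partial^jZ(0,x)$. Together with (\ref{energy}), this yields
\begin{equation}\label{ODE}
\partial^jZ(T,x)={\cal T}\,\partial^jZ(0,x)+O\Big(\sum_{i>j}w^{(i)}+m^2\Big)
\end{equation}
in $L^2(B')$. By the Poincar\'e inequality, the root mean square of any block of $\partial^jZ(0,x)$ over the new ball exceeds that over $B$ by at most $O(w^{(j+1)})$. After the rescaling, the diagonal blocks of ${\cal T}$ have norms at most $A^{1-j}\|M\|$ and $A^{1-j}/2$, which are below $q/2$ for $j\geq2$. Each entry of the list $\partial^2(h,\sigma),\ \partial^2y,\ \partial^3(h,\sigma),\ldots$ is otherwise sourced linearly only by later entries. Weights which increase fast enough along the list therefore give (\ref{stepw}).

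For $j=1$ the same argument applies in $H^2(B')$, so that (\ref{ODE}) holds at $x=0$ with error $O(e)$. This proves (\ref{stepp}) and the part of (\ref{stepu}) concerning $\partial^1(h,\sigma)$. It also shows that the gradient of the shift at $x=0$ is $O(e)$ throughout the step, because the Bianchi~I solutions have no shift.

Finally, consider (\ref{wave}) itself at $x=0$, for the components of $U$ other than the shift. By symmetry under $x\to-x$, the linearized equations for these components do not contain the undifferentiated shift. For the same reason, their only terms with a single spatial derivative involve the gradient of the shift, which is $O(e)$. Terms with two spatial derivatives are also $O(e)$. Up to this error, these components therefore follow the linearized Bianchi~I solution whose only initial perturbation is $\sigma(0)$. This proves (\ref{stepy}) and completes (\ref{stepu}).

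Suppose now that $\lambda<0$ and that (c) holds. Then $\kappa<0$, and we can choose $T$ and ${\cal U}$ so that $q=1/2$. For a large constant $C_0$, eqs.~(\ref{stepp})--(\ref{stepw}) show that $u+C_0|p|+C_0^2w$ is multiplied by at most $3/4$ at each step, provided that it is small and $y\in{\cal U}$.

The last condition persists. By (c), there is a distance $\delta_1$ such that orbits of $P$ starting within $\delta_1$ of ${\cal A}_*$ stay well inside ${\cal U}$, and come within $\delta_1/2$ of ${\cal A}_*$ after a fixed number of steps. Sufficiently small errors in (\ref{stepy}) change the orbit by less than $\delta_1/2$ over that number of steps, so the argument can be iterated. Since the errors tend to zero, we can repeat it with smaller and smaller $\delta_1$, and the distance from ${\cal A}_*$ tends to zero.

We apply this at every point of the initial slice, starting from $\ell=0$. The solutions in different cones agree on their overlaps, by affine covariance and by uniqueness in domains of dependence. A causal curve through the centre of the base of a cone cannot leave through its side, so the slices are Cauchy surfaces. Between steps, the shear and the gradients are bounded by a multiple of the preceding value of $m$. We have proved the following.

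{\em (I) Let ${\cal A}$ satisfy (a)--(c), with $\lambda<0$. There is $\delta>0$ such that all data with $m\leq\delta$ and ${\rm dist}(z,{\cal A})\leq\delta$ at every point have a development which exists for all $t\geq0$. In Hubble units the shear, the spatial curvature and the gradient of $z$ decay exponentially, and $z$ approaches ${\cal A}$, uniformly in space.}

The data need not be close to any single FLRW solution, since $z$ may range over the whole attractor on large scales.

The development is also future causally geodesically complete in any frame $\Omega^2(\phi)g$ such that $d\ln\Omega$ is bounded as in (a), and $\Omega^2/V$ and $\theta+(\ln\Omega)'$ have positive lower bounds near ${\cal A}$. Indeed, let ${\cal N}$ and $K$ be the lapse and the extrinsic curvature in this frame. The energy ${\cal E}$ of a causal geodesic with velocity ${\bf u}$, $|{\bf u}|\leq1$, obeys
\[
\frac{d\ln{\cal E}}{dt}=-{\cal N}K({\bf u},{\bf u})-{\bf u}\cdot\nabla{\cal N}\;.
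\]
The first term is nonpositive for small $\delta$, and the second decays exponentially. So ${\cal E}$ is bounded, and the affine length $\int{\cal N}dt/{\cal E}$ diverges.

Next suppose that $\lambda>0$. We no longer need (c), but we assume that ${\cal A}$ is {\em compact up to symmetries}. By this we mean that some Lie group, possibly trivial, acts freely and properly on field space, preserves $G$, $dW$, the Riemannian metric and ${\cal A}$, and that the quotient of ${\cal A}$ is compact. As usual, we follow a growing linear mode until it reaches a small fixed size \cite{GuoStrauss}. The difficulty is that the gradients push the observer off the orbit along which the growth occurs. We compensate for this by tuning the initial point, in the manner of Lyapunov and Perron.

Put $L=e^{\kappa T}>1$, and choose $T$ and ${\cal U}$ so that $q\leq L^{1.1}$. The uniform growth rate of a continuous linear cocycle over a compact metric space is the supremum of its top Lyapunov exponents over ergodic measures \cite{Schreiber}. Hence $M_t$ has top exponent larger than $0.9\kappa$ for some ergodic measure on the quotient of ${\cal A}_*$. By Oseledets' theorem \cite{Oseledets} we can pick a two--sided regular point $y_0$ for this measure, and a vector $\xi_0\neq0$ in its top Oseledets space. For $n\leq0$ let $y_n=P^n(y_0)$, and define $\xi_n$ by $\xi_{n+1}=M(y_n)\xi_n$. Then $|\xi_n|\leq CL^{0.9n}$.

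Let $\Pi_i$ be the projection, at $y_i$, onto the Oseledets spaces in which $DP$ grows by less than $L^{3/4}$ per step, along the remaining ones. Set ${\cal G}(n,i)=DP^{\,n-i}\,\Pi_i$ for $n\geq i$ and ${\cal G}(n,i)=-DP^{\,n-i}(1-\Pi_i)$ for $n<i$. At a regular point the deviations from pure exponential behaviour are subexponential \cite{Oseledets}, so
\begin{equation}\label{Green}
\|{\cal G}(n,i)\|\leq C\,L^{3(n-i)/4+(|n|+|i|)/8}\;.
\end{equation}
The constants below are independent of a small number $\varepsilon$ and of a large integer $N$. We write $r_n=\varepsilon^{3/2}L^{n/2}$.

We prescribe data at step $-N$. Let $\zeta=\varepsilon\xi_{-N}$ and $\varpi=|\zeta|L^{N/10}$. In normal coordinates at $y_{-N}$ take
\begin{equation}\label{data}
y(x)=y_{-N}+d+\frac{\zeta}{\varpi}\sin(\varpi x^1)\;,\qquad|d|\leq r_{-N}\;.
\end{equation}
Choose units with $V=1$ at $x=0$, let the spatial metric of $g$ be $\delta_{ij}$, and let $K^i{}_j={\rm diag}(K_1,K_2,K_2)$. The constraints are
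\begin{eqnarray}
\partial_1K_2&=&-\tfrac12\sqrt{V}\,G(v,\partial_1\phi)\;,\\
2K_1K_2+K_2^2&=&V+\tfrac12VG(v,v)+\tfrac12G(\partial_1\phi,\partial_1\phi)\;.\nonumber
\end{eqnarray}
We integrate the first, with $K_2(0)$ equal to the value of $\theta$ given by (\ref{Friedmann}). The result is a function of $\sin(\varpi x^1)$. The second then determines $K_1$. These data are smooth and periodic, and everywhere both $m$ and ${\rm dist}(z,{\cal A})$ are $O(L^{-N/10})$. At $x=0$ one has $p=\zeta\,dx^1$, $u=O(|\zeta|)$, and $w=O(|\zeta|^2L^{N/10})=O(\varepsilon^2L^{-1.7N})$.

Write the central value of $y$ at step $n$ as $y_n+d_n$. We claim that, as long as $|d_i|\leq2r_i$ at the earlier steps, the solution exists in the successive cones up to step $n\leq0$, and
\begin{eqnarray}
&&m_n\leq C_1\varepsilon L^{0.9n}\;,\qquad w_n\leq C\varepsilon^2L^{1.7n}\;,\nonumber\\
&&|p_n-\varepsilon\xi_n\,dx^1|\leq C\varepsilon^2L^{1.4n}\;.\label{bootstrap}
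\end{eqnarray}
Assume the first bound at the earlier steps. Summing (\ref{stepw}) with $q\leq L^{1.1}$ gives the second, so that the errors are $e_i=O(\varepsilon^2L^{1.7i})$. Replacing $M(y_i+d_i)$ by $M(y_i)$ in (\ref{stepp}) costs $O(|d_i||p_i|)=O(\varepsilon^{5/2}L^{1.4i})$, and summation gives the third bound. Then (\ref{stepu}) yields $m_n\leq(C_2+O(\varepsilon))\varepsilon L^{0.9n}$, with $C_2$ independent of $C_1$. The induction closes for $C_1=2C_2$ and small $\varepsilon$.

If also $|d_n|\leq2r_n$, eq.~(\ref{stepy}) becomes
\begin{equation}\label{drift}
d_{n+1}=DP(y_n)\,d_n+\varrho_n\;,\qquad|\varrho_n|\leq C\varepsilon^2L^{n}\;.
\end{equation}
Multiply $\varrho_n$ by a continuous cutoff which equals one if $|d_i|\leq r_i$ for all $i\leq n$, and vanishes once some $|d_i|$ reaches $2r_i$. The result $\tilde\varrho_n$ is a continuous function of the parameter $d=d_{-N}$ on the whole ball $|d|\leq r_{-N}$. The sequence
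\begin{equation}
\tilde d_n=\sum_{i=-N}^{-1}{\cal G}(n,i+1)\,\tilde\varrho_i
\end{equation}
solves (\ref{drift}) with $\tilde\varrho_n$ in place of $\varrho_n$. By (\ref{Green}), it obeys $|\tilde d_n|\leq C\varepsilon^2L^{n/2}\leq r_n$. Brouwer's theorem provides a $d$ with $\tilde d_{-N}=d$. For this choice, induction on $n$ shows that $d_n=\tilde d_n$ and that the cutoff is never active. The solution thus reaches step $0$, where
\begin{equation}\label{final}
p=\varepsilon\xi_0\,dx^1+O(\varepsilon^2),\quad |d_0|\leq\varepsilon^{3/2},\quad e=O(\varepsilon^2),
\end{equation}
however large $N$ is.

It remains to exclude that (\ref{final}) is an effect of the slicing. Write $\xi_0=(\delta z,\delta\ell)$. The vector $\delta z$ is not a multiple of $X$. Otherwise $\xi_0$ would be a combination of the flow direction and a pure lapse perturbation, both of which stay bounded under $DP_t$, whereas $\xi_0$ grows exponentially.

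If the orbit is not a de Sitter point, we may take $y_0$ to be a point of it with $v\neq0$. There the map $(\phi,v)\mapsto(\phi,v\otimes v)$ is an immersion. So, in a fixed chart, there is a linear combination $\psi$ of the spacetime scalars $\phi^A$ and $\gamma^{ab}\nabla_a\phi^A\nabla_b\phi^B$ whose restriction to homogeneous states satisfies $d\psi(X)=0$ and $d\psi(\delta z)=1$. At a de Sitter point $X=0$. We may then take $y_0$ so that $\delta\phi\neq0$, and a combination of the $\phi^A$ alone has the same properties.

By (\ref{final}), the spatial gradient of $\psi$ at the final event has length $\varepsilon+O(\varepsilon^2)$. By the scalar field equation, its normal derivative is $O(|d_0|+e)=O(\varepsilon^{3/2})$. For a small fixed $\varepsilon$ it follows that
\begin{equation}
\gamma^{ab}\nabla_a\psi\nabla_b\psi\geq\varepsilon^2/2\;.
\end{equation}
On the other hand, the left hand side is at most $Cm^2$ on {\em any} slice through this event on which $m$ is small. Letting $N$ be arbitrarily large, we conclude as follows.

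{\em (II) Let ${\cal A}$ satisfy (a) and (b) and be compact up to symmetries, with $\lambda>0$. There is $\varepsilon_0>0$ with the following property. For every $\delta>0$ there are smooth periodic data, with $m\leq\delta$ and ${\rm dist}(z,{\cal A})\leq\delta$ everywhere, whose development contains an event at which $m\geq\varepsilon_0$ in every slicing.}

The physical content of the criterion is that neighbouring Hubble patches differ by a homogeneous perturbation, while their distance in Hubble units grows like $aH$. The gradient is the ratio of the two. Results (I) and (II) show that neither the nonlinearities nor the short wavelengths change the outcome of this competition.

In particular, (I) applies whenever homogeneous perturbations on the attractor grow subexponentially. This is so for every asymptotically stable de Sitter point, even with vanishing masses, and for every orbitally asymptotically stable limit cycle which accelerates on average. For a de Sitter point of scalar--tensor gravity, $f=F(\phi)R$, one has $V_J=3H_0^2F$ and $V_{J,\phi}=6H_0^2F_{,\phi}$, where $H_0$ is the Jordan frame Hubble parameter. By (\ref{GV}), the squared mass of homogeneous perturbations is then a positive multiple of
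\begin{equation}
\frac{V_{J,\phi\phi}-6H_0^2F_{,\phi\phi}-6H_0^2F_{,\phi}^2/F}{\omega+3F_{,\phi}^2/(2F)}\;.
\end{equation}
This is the expression found in \cite{Faraoni} for {\em inhomogeneous} perturbations. The different homogeneous condition of \cite{Faraoni,FN} omits the term $F_{,\phi}\,\delta R$ in the scalar field equation, which is present for homogeneous perturbations too.

With one field, that is in $f(R)$ and scalar--tensor gravity, the agreement extends to every attractor satisfying (a)--(c) on which $|X|$ is bounded away from zero. Indeed, for a canonically normalized field, (\ref{KG}) and (\ref{Friedmann}) give ${\rm div}\,X=-\Theta+\theta'/\theta$, so that $\det D\Phi_s=O(1/A)$. In an orthonormal basis whose first vector is along $X$, the matrix $D\Phi_s$ is triangular. Its first diagonal entry is bounded above and below, and hence the second decays exponentially. The remaining entry is then bounded, and $\lambda\leq-\eta$.

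As an example, take $f(R)=R-\mu^4/R$ \cite{oneoverR}, whose de Sitter point is unstable \cite{Faraoni}. Here $V=\mu^2\sqrt{F-1}/F^2$, and $dW/d\chi\to-\sqrt{3/2}$ as $\chi\to\infty$. For this limiting slope, (\ref{KG}) has an attracting constant velocity $v_*>0$, with $a\propto\tau^{4/3}$ in the proper time $\tau$ of $g$. A thin strip around $v=v_*$, with $\chi$ large, therefore satisfies (a)--(c). The late time acceleration of this model is nonlinearly stable in vacuum.

With two fields the agreement can fail. Take $f=R^n$ with $1<n<2$, $\omega=1$ and $V_J=0$ in (\ref{Jordan}). Then
\[
G=d\chi^2+e^{-\sqrt{2/3}\,\chi}d\phi^2,\quad V\propto e^{\nu\chi},\quad\nu=\sqrt{\frac23}\,\frac{2-n}{n-1}.
\]
Let ${\cal A}$ consist of the power--law solutions with constant $\phi$ and $d\chi/d\ln a=-\nu$. Modulo shifts of $\phi$, and shifts of $\chi$ combined with rescalings of $\phi$, it is a single point. On it $aH\propto a^{1-\nu^2/2}$, so there is acceleration for $n>(1+\sqrt3)/2$. The two normalized velocity perturbations decay as $a^{-3+\nu^2/2}$ and $a^{-3+\nu^2/2-\nu/\sqrt6}$. Thus ${\cal A}$ is a homogeneous attractor throughout this range.

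A constant $\delta\phi$, however, has a field space length which grows as $a^{\nu/\sqrt6}$; this is an isocurvature mode of the kind discussed in \cite{Cicoli,CRS,fake}. Hence $\lambda$ has the sign of $\nu/\sqrt6-1+\nu^2/2$. The attractor is nonlinearly stable for $(5+\sqrt{13})/6<n<2$, and nonlinearly unstable for
\begin{equation}
\frac{1+\sqrt3}{2}<n<\frac{5+\sqrt{13}}{6}\;,
\end{equation}
although it accelerates forever and attracts all nearby FLRW solutions.

Chaotic attractors also occur on both sides of the threshold, without phantom fields. Let $\phi^I$ be coordinates on the unit tangent bundle of a compact hyperbolic surface, with a Riemannian metric ${\sf g}$, and let $Y$ generate the geodesic flow at speed $b>0$. Take $V\propto e^{\nu\chi}$ with $0<\nu^2<2$, and
\[
G=d\chi^2+{\sf g}_{IJ}\Big(d\phi^I+\frac{Y^I}{\nu}d\chi\Big)\Big(d\phi^J+\frac{Y^J}{\nu}d\chi\Big).
\]
In coordinates dragged along $Y$ the cross terms disappear. It follows that $d\chi/d\ln a=-\nu$, $d\phi^I/d\ln a=Y^I$ is a family of solutions. Modulo shifts of $\chi$, it is an Anosov flow.

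To linear order, $\chi$ decouples and the momenta conjugate to the dragged coordinates are conserved. Vectors and covectors with constant dragged components grow at most as $a^b$, and this rate is attained. The normalized transverse velocities are therefore $O(a^{b-3+\nu^2/2})$. For $b<3-\nu^2/2$ the family is an attractor, and $\|D\Phi_s\|$ grows as $a^b$. By (I) and (II), it is stable against inhomogeneous perturbations if $b<1-\nu^2/2$, and unstable if $1-\nu^2/2<b<3-\nu^2/2$.

The borderline case $\lambda=0$ is not decided by this analysis, nor is the final state of the unstable solutions, whose initial wavelength grows as $\delta\to0$. Ordinary matter, decelerating attractors, and points at which $V$ or $\det G$ vanishes also require a separate treatment.

\end{document}
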